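\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{\textsc{Superlinearly many positive solutions by intersecting a trinomial curve with a sparse curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract\ \ }
We estimate from below the largest number $N(3,t)$ of nondegenerate positive solutions of two real polynomial equations in two unknowns, one with three monomials and the other with $t$. Kushnirenko's conjecture predicted $2t-2$. Haas disproved this value, but it has remained open whether some bound linear in $t$ holds; the known upper bounds are cubic. We answer the question in the negative by proving $N(3,t)\geq c\,t\,\alpha(t)$, where $\alpha$ is the inverse Ackermann function. Hence no constant multiple of Kushnirenko's bound is valid in the plane. We also prove $N(3,t)\geq 3t-4$ for every $t\geq2$. The proofs use a cancellation of leading terms. It lets two monomials act as one line segment in the plane.

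\section{Introduction and statement of the main result}

A basic open problem in real algebraic geometry is to determine how many positive solutions a polynomial system can have, in terms of the number of its monomials alone. In one variable Descartes' rule gives the answer: $t$ monomials allow $t-1$ positive roots. Khovanskii \cite{Kh} proved that a bound independent of the degrees exists in any number of variables, and Bihan and Sottile \cite{BS} improved his estimate. These bounds are exponential, and the true order of growth is unknown even for two equations.

Let $F,G\in\mathbb R[X,Y]$. A solution of $F=G=0$ is \emph{positive} if $X,Y>0$, and \emph{nondegenerate} if $F_XG_Y-F_YG_X\neq0$ there. Denote by $N(s,t)$ the largest number of nondegenerate positive solutions when $F$ and $G$ have at most $s$ and $t$ monomials. Denote by $N_d(t)$ the corresponding number for the fixed trinomial $F=X^d+Y-1$, so that $N_d(t)\leq N(3,t)$. Kushnirenko conjectured in the 1970s that
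\begin{equation}\label{K}
N(s,t)\leq(s-1)(t-1).
\end{equation}
For $s=2$ this is Descartes' rule. The first nontrivial case is $s=3$, for which the known upper bounds are listed in Table \ref{Tab}.

\begin{table}[h]
\caption{Upper bounds for a trinomial and a polynomial with $t$ monomials}\label{Tab}
\vspace{4pt}\centering
\begin{tabular}{lll}
\hline\hline
Number & Upper bound & Source\\ \hline
$N_1(t)$ & $2t-2$ & Avenda\~no \cite{Av}\\
$N(3,3)$ & $5$ & Li, Rojas and Wang \cite{LRW}\\
$N(3,t)$ & $2^t-2$ & Li, Rojas and Wang \cite{LRW}\\
$N(3,t)$ & $\frac23t^3+5t$ & Koiran, Portier and Tavenas \cite{KPT1}\\[2pt]
$N(3,t)$ & $\frac13t^3-\frac32t^2+\frac{25}{6}t-3$ & El Hilany and Tavenas \cite{ET}\\[2pt]
\hline\hline
\end{tabular}
\end{table}

Much less is known about lower bounds. Haas \cite{Ha} refuted \eqref{K} by two trinomials with five positive solutions, and a simpler example was given in \cite{DRRS}. Adding a monomial concentrated near one point of the trinomial curve creates two more solutions, so $N(3,t)\geq2t-1$ for $t\geq3$. Such examples leave room for \eqref{K} to hold up to a constant factor. Avenda\~no's linear bound for lines, sharpened in \cite{BE}, points the same way, and Gasull \cite{Ga} proposed a corrected bound of product type. To our knowledge, it has remained undecided whether $N(3,t)=O(t)$.

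On the curve $X^d+Y=1$, with $x=X^d$, the polynomial $G$ becomes
\begin{equation}\label{M}
M(x)=\sum_{i=1}^tc_i\,x^{a_i}(1-x)^{b_i},\qquad 0<x<1,
\end{equation}
where $a_i\in\frac1d\mathbb Z$ and $b_i\in\mathbb Z$. Sums of such products also occur as derivatives of Melnikov functions. Cen, Yang and Zhang \cite{CYZ} obtained sharp linear bounds for their zeros in the case of quadratic isochronous centers. They sort the terms into classes according to the exponents modulo integers, and eliminate the classes one at a time. In their problem there are few classes. We consider the case when there are many, and obtain the following result. Here $\alpha$ is the inverse Ackermann function, which tends to infinity very slowly.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that
\begin{itemize}
\item[(a)] $N(3,t)\geq3t-4$ for $t\geq2$;
\item[(b)] $N(3,t)\geq\sup_dN_d(t)\geq c\,t\,\alpha(t)$ for $t\geq4$;
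\item[(c)] $N(s,t)\geq c\sqrt s\;t\,\alpha(t)$ for $s\geq3$ and $t\geq4$;
\item[(d)] $\displaystyle\liminf_{t\to\infty}N_d(t)/t$ tends to infinity as $d\to\infty$.
\end{itemize}
In particular, there is no constant $C$ such that $N(s,t)\leq C(s-1)(t-1)$ for all $s,t\geq2$.
\end{theorem}

\begin{remark}
(i) Statement (b) settles the question of linearity, while (a) is the stronger estimate for every $t$ of practical size. It gives $N(3,3)\geq5$ again, and $N(3,4)\geq8$. Replacing $X,Y$ by $X^2,Y^2$ yields $12t-16$ nondegenerate real solutions. For $t\geq6$ this exceeds the value $(2s-1)(2t-1)=10t-5$ proposed in \cite{Ga} for all real solutions.

(ii) We do not determine the order of $N(3,t)$, which lies between $t\,\alpha(t)$ and $t^3$. By the upper bound of Hart and Sharir \cite{HS} for envelopes of segments, the construction in Section \ref{sec:seg} cannot give more than $O(t\,\alpha(t))$. Whether $N_d(t)=O(t)$ for each fixed $d\geq2$ also remains open; see \cite{KPT2} for curves of bounded degree. Statement (d) shows that the constant in such a bound must grow with $d$.

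(iii) The phenomenon is not special to trinomials. Consider a half-branch of a real algebraic curve which leaves every compact subset of the open positive quadrant. By Puiseux's theorem, possibly after exchanging $X$ and $Y$, it has a parametrization
\begin{equation}\label{Gamma}
\Gamma:\quad X=A\tau^p,\quad Y=B\tau^qU(\tau),\qquad 0<\tau<\tau_0,
\end{equation}
with $A,B>0$, $p,q\in\mathbb Z$, $p\neq0$, and $U$ analytic at $0$ with $U(0)=1$.

\begin{theorem}\label{th:curve}
If $U\equiv1$, a sum of $t$ monomials with real exponents either vanishes on $\Gamma$ or has at most $t-1$ zeros on it. If $U\not\equiv1$, then for every $t\geq4$ some sum of at most $t$ monomials with rational exponents changes sign at least $c\,t\,\alpha(t)$ times along $\Gamma$.
\end{theorem}

(iv) When there are only two classes, elimination as in \cite{CYZ} improves on the cubic bounds of Table \ref{Tab}. The next statement is a short consequence of known tools, and we include it for comparison.

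\begin{theorem}\label{th:two}
Let $t\geq2$, and suppose that the real pairs $(a_i,b_i)$ in \eqref{M} lie in at most two cosets of $\mathbb Z^2$. If $M\not\equiv0$, then $M$ has at most $t^2+2t-5$ distinct zeros in $(0,1)$.
\end{theorem}
\end{remark}

The idea behind Theorem \ref{th:main} is a cancellation, whose effect resembles that of a step in \cite{CYZ}. There a class is removed by dividing by its common factor and differentiating, and the effect on what survives is an integer shift of the exponents. In the simplest instance, the operator $x^{a+1}\frac{d}{dx}x^{-a}$ applied to $x^a(1-x)^b$ removes the leading power $x^a$ and leaves a multiple of $x^{a+1}$. Subtracting $x^a(1-x)^{b'}$, with $b'\gg b$, has the same effect for $x\ll1/b'$ and almost no effect for $x\gg1/b'$. So one extra monomial eliminates a term below any prescribed scale. If all the exponents $a_i$ lie in a very short interval, a shift by one makes the term negligible. The graph of $x^a\big((1-x)^b-(1-x)^{b'}\big)$ in logarithmic coordinates is then essentially a segment, whose slope and endpoints we are free to choose.

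Two ingredients are borrowed. Reading the sign of a sum from its dominant term, as a parameter tends to zero, is the principle of Viro's patchworking. The existence of segments with a superlinear lower envelope is a theorem of Wiernik and Sharir \cite{WS}, based on the Davenport--Schinzel sequences of \cite{HS}.

Section \ref{sec:pre} collects the lemmas that we need. Statement (a) of Theorem \ref{th:main} is proved in Section \ref{sec:lin}, and statements (b)--(d) in Section \ref{sec:seg}. Sections \ref{sec:curve} and \ref{sec:two} contain the proofs of Theorems \ref{th:curve} and \ref{th:two}. Two auxiliary proofs and a numerical example are placed in the Appendix.

\section{Preliminary results}\label{sec:pre}

We say that a function $M$ \emph{has $m$ sign changes} if there are points $x_0<\cdots<x_m$ with $M(x_{k-1})M(x_k)<0$ for $k=1,\dots,m$. The first lemma reduces our problem to counting sign changes.

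\begin{lemma}\label{le:transfer}
If the function \eqref{M}, with $a_i\in\frac1d\mathbb Z$ and $b_i\in\mathbb Z$, has $m$ sign changes in $(0,1)$, then $N_d(t)\geq m$.
\end{lemma}

\begin{proof}
Multiplying by $x^k(1-x)^k$ for a large integer $k$, we may assume $a_i,b_i\geq0$. Put $\phi=x^{a_1}(1-x)^{b_1}$. By Sard's theorem, $M/\phi$ has regular values $\rho$ arbitrarily close to $0$. For such a $\rho$, the function $M-\rho\phi$ still has $m$ sign changes, and all its zeros are simple. It differs from $M$ only in the coefficient $c_1$, so we may assume that $M$ has at least $m$ simple zeros.

Let $F=X^d+Y-1$ and $G=\sum_ic_iX^{da_i}Y^{b_i}$. Then $G(X,1-X^d)=M(X^d)$, and on $F=0$,
\[
F_XG_Y-F_YG_X=-\frac{d}{dX}\,M(X^d).
\]
Thus every simple zero of $M$ gives a nondegenerate positive solution.
\end{proof}

Call a function $\psi$ on an interval $(0,x_*)$ \emph{admissible} if, for some $\kappa\geq1$,
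\begin{equation}\label{adm}
x/\kappa\leq-\ln\psi(x)\leq\kappa x,\qquad 0<x<x_*.
\end{equation}
For example, $\psi=1-x$ is admissible on $(0,1/2)$ with $\kappa=2$. The next lemma is the cancellation described in the introduction. Its proof is in Appendix A.1.

\begin{lemma}\label{le:window}
Let $\psi$ be admissible and $0<\beta<\beta'$. For $0<\varepsilon<1$ put
\[
w(x;\beta,\beta')=\psi(x)^{\lceil\varepsilon^{-\beta}\rceil}-\psi(x)^{\lceil\varepsilon^{-\beta'}\rceil}.
\]
Then, for fixed $u>0$ and $\varepsilon\to0^+$,
\[
w(\varepsilon^u;\beta,\beta')=
\begin{cases}
O(\varepsilon^K)\ \text{ for every }K, & u<\beta,\\
1+o(1), & \beta<u<\beta',\\
O(\varepsilon^{u-\beta'}), & u>\beta'.
\end{cases}
\]
\end{lemma}

Consider $n$ nonvertical segments in the plane, no two of which overlap. Their \emph{lower envelope} is the pointwise minimum of the corresponding partially defined affine functions. List from left to right the indices of the segments that attain this minimum on intervals of positive length, and merge equal neighbours. The result is the \emph{envelope sequence}. We use the following theorem; a simpler proof, due to Shor, is presented in \cite[Section 7.2]{Ma}.

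\begin{lemma}[Wiernik and Sharir \cite{WS}]\label{le:WS}
There is a constant $c_0>0$ such that, for every $n\geq2$, some family of $n$ segments has an envelope sequence of length $m+1$ with $m\geq c_0\,n\,\alpha(n)$.
\end{lemma}

The last lemma is needed only in Section \ref{sec:two}. Its proof is recalled in Appendix A.2.

\begin{lemma}[Avenda\~no \cite{Av}]\label{le:Av}
If all $a_i,b_i$ in \eqref{M} are integers and $M\not\equiv0$, then $M$ has at most $2t-2$ zeros in $(0,1)$.
\end{lemma}

\section{Zeros of $M(x)$ by successive eliminations}\label{sec:lin}

Call a function \eqref{M} \emph{prepared} if the $a_i$ are rational, the $b_i$ are integers, and the terms can be numbered so that
\[
a_1<a_2<a_i\ \ (i\geq3),\qquad a_2-a_1<1,\qquad c_1c_2<0.
\]
A new term has three parameters, and we show that each of them can create one zero.

\begin{proposition}\label{P3}
If a prepared function with $t$ terms has $m$ sign changes in $(0,1)$, then some prepared function with $t+1$ terms has $m+3$ sign changes in $(0,1)$.
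\end{proposition}

\begin{proof}
After division by $c_1x^{a_1}$ we have
\[
M(x)=(1-x)^{b_1}+c_2x^{a_2}(1-x)^{b_2}+o(x^{a_2}),\qquad x\to0^+,
\]
with $0<a_2<1$ and $c_2<0$. Let $M$ alternate in sign at $x_0<\cdots<x_m$. Since $M(0^+)=1$, we may assume $M(x_0)>0$; otherwise we add a point on the left and drop the last one.

\noindent$(i)$ \emph{Eliminate the leading term.} Put $M_1=M-(1-x)^b$, where the integer $b$ is so large that $M_1$ and $M$ have the same sign at every $x_k$. Since $(1-x)^{b_1}-(1-x)^b=O(x)$ and $a_2<1$, we have $M_1\sim c_2x^{a_2}$ as $x\to0^+$. Hence $M_1(y_1)<0$ for some $y_1\in(0,x_0)$.

\noindent$(ii)$ \emph{Perturb the new coefficient.} Put $M_2=M-(1-\delta)(1-x)^b$, where $\delta\in(0,1)$ is so small that $M_2$ and $M_1$ have the same sign at $y_1$ and at every $x_k$. Since $M_2(0^+)=\delta$, we have $M_2(y_2)>0$ for some $y_2\in(0,y_1)$.

\noindent$(iii)$ \emph{Perturb the new exponent.} Put $M_3=M-(1-\delta)x^{-\eta}(1-x)^b$, where the rational number $\eta\in(0,1)$ is so small that $M_3$ and $M_2$ have the same sign at $y_2$, at $y_1$ and at every $x_k$. Since $M_3(0^+)=-\infty$, we have $M_3(y_3)<0$ for some $y_3\in(0,y_2)$.

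Thus $M_3$ has $t+1$ terms and alternates in sign at $y_3<y_2<y_1<x_0<\cdots<x_m$. Its two smallest exponents of $x$ are $-\eta$ and $0$, with coefficients $-(1-\delta)$ and $1$. So $M_3$ is prepared.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
The function $1-4x^{1/2}(1-x)$ is prepared. It is positive near $0$ and near $1$, and equals $-1/2$ at $x=1/4$. By Proposition \ref{P3} and induction, for every $t\geq2$ there is a prepared function with $t$ terms and $2+3(t-2)=3t-4$ sign changes. Apply Lemma \ref{le:transfer}, with $d$ a common denominator of the $a_i$.
\end{proof}

\section{Zeros of $M(x)$ for a family of segments}\label{sec:seg}

Consider segments
\[
S_j=\{(u,\ell_j(u)):\beta_j\leq u\leq\beta_j'\},\qquad \ell_j(u)=p_j+q_ju,\qquad j=1,\dots,n,
\]
together with points $u_0<\cdots<u_m$. We call these data a \emph{configuration with bounds $(Q,H,\delta)$}, where $\delta>0$, if the following conditions hold.
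\begin{itemize}
\item[(C1)] For every $j$ we have $0<\beta_j<\beta_j'$, $q_j\in\mathbb Z$, $|q_j|\leq Q$, and $0\leq\ell_j\leq H$ on $[\beta_j,\beta_j']$.
\item[(C2)] Every $u_k$ is at distance at least $\delta$ from all the numbers $\beta_j$ and $\beta'_j$.
\item[(C3)] Some segment lies over $u_k$, and exactly one of those that do is lowest at $u_k$. Its index is denoted by $j(k)$.
\item[(C4)] $j(k-1)\neq j(k)$ for $k=1,\dots,m$.
\end{itemize}

\subsection{Expression of $M(x)$}

Fix a configuration, an admissible function $\psi$, signs $\sigma_j\in\{-1,1\}$, and an integer
\begin{equation}\label{d}
d>Q+H/\delta.
\end{equation}
With $w$ as in Lemma \ref{le:window}, define
\begin{equation}\label{Me}
M_\varepsilon(x)=\sum_{j=1}^n\sigma_j\,\varepsilon^{p_j/d}\,x^{q_j/d}\,w(x;\beta_j,\beta_j').
\end{equation}
This is a sum of $2n$ terms of the form $\mathrm{const}\cdot x^a\psi(x)^b$, with $a\in\frac1d\mathbb Z$ and $b\in\mathbb N$.

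\begin{proposition}\label{P41}
For every $k=0,\dots,m$,
\[
\lim_{\varepsilon\to0^+}\varepsilon^{-\ell_{j(k)}(u_k)/d}\,M_\varepsilon(\varepsilon^{u_k})=\sigma_{j(k)}.
\]
\end{proposition}

\begin{proof}
Write $u=u_k$ and $e=\ell_{j(k)}(u)$. Then $u>0$ and $0\leq e\leq H$. The $j$-th summand of $\varepsilon^{-e/d}M_\varepsilon(\varepsilon^u)$ is
\[
T_j=\sigma_j\,\varepsilon^{(\ell_j(u)-e)/d}\,w(\varepsilon^u;\beta_j,\beta_j').
\]
By (C2) there are three cases, and we apply Lemma \ref{le:window} in each.

If $u<\beta_j$, then $w$ is smaller than every power of $\varepsilon$, so $T_j\to0$.

If $\beta_j<u<\beta_j'$, then $w\to1$. For $j=j(k)$ this gives $T_j\to\sigma_{j(k)}$. For $j\neq j(k)$ we have $\ell_j(u)>e$ by (C3), so $T_j\to0$.

If $u>\beta_j'$, then $T_j=O(\varepsilon^{\gamma/d})$, where by (C1), (C2) and \eqref{d},
\begin{align*}
\gamma=\ell_j(u)-e+d(u-\beta_j')&=\ell_j(\beta_j')-e+(d+q_j)(u-\beta_j')\\
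&\geq-H+(d-Q)\delta>0.
\end{align*}
Again $T_j\to0$. Summing over $j$ proves the proposition.
\end{proof}

\subsection{Choice of the coefficients}

\begin{proposition}\label{P42}
For every configuration there are signs $\sigma_1,\dots,\sigma_n$ such that $\sigma_{j(k-1)}\neq\sigma_{j(k)}$ for at least $m/2$ values of $k$.
\end{proposition}

\begin{proof}
By (C4), for each $k$ the inequality holds for exactly half of the $2^n$ choices of signs. The average number of such $k$ is therefore $m/2$.
\end{proof}

\begin{proposition}\label{P43}
For every $n\geq2$ there is a configuration of $n$ segments with $m\geq c_0\,n\,\alpha(n)$.
\end{proposition}

\begin{proof}
Take the segments of Lemma \ref{le:WS}. For the $k$-th entry of the envelope sequence, choose $u_k$ in an interval belonging to that entry. We avoid the finitely many abscissae of endpoints and of intersection points. Then (C3) and (C4) hold, and so does (C2) for some $\delta>0$.

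Condition (C3) consists of finitely many strict inequalities. Keeping the intervals $[\beta_j,\beta_j']$ fixed, we may therefore perturb the slopes $q_j$ to rational numbers without changing any $j(k)$. Next we multiply all $\ell_j$ by a positive common denominator of the slopes. Finally we translate the whole picture into the open first quadrant. These operations preserve (C2)--(C4), and (C1) now holds for suitable $Q$ and $H$.
\end{proof}

\subsection{Zeros of $M(x)$}

\begin{proposition}\label{P44}
Given a configuration, an admissible $\psi$ and an integer $d$ satisfying \eqref{d}, the signs $\sigma_j$ and the number $\varepsilon$ can be chosen so that $M_\varepsilon$ has at least $m/2$ sign changes in $(0,x_*)$. In particular, $N_d(2n)\geq m/2$.
\end{proposition}

\begin{proof}
Choose the signs by Proposition \ref{P42}. For small $\varepsilon$, the points $\varepsilon^{u_m}<\cdots<\varepsilon^{u_0}$ lie in $(0,x_*)$. By Proposition \ref{P41}, the sign of $M_\varepsilon(\varepsilon^{u_k})$ is $\sigma_{j(k)}$ for every $k$. This proves the first assertion. For $\psi=1-x$, the function \eqref{Me} has the form \eqref{M} with $2n$ terms, so the second assertion follows from Lemma \ref{le:transfer}.
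\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)--(d)]
Let $t\geq4$ and $n=[t/2]$. Since $\alpha(t)-\alpha([t/2])$ is bounded and $\alpha\geq1$, there is an absolute constant $c_1>0$ with
\begin{equation}\label{c1}
\tfrac12c_0\,n\,\alpha(n)\geq c_1\,t\,\alpha(t).
\end{equation}
We take $c=c_1/3$.

(b) By Propositions \ref{P43} and \ref{P44}, for all large $d$ we have
\[
N_d(t)\geq N_d(2n)\geq c_1\,t\,\alpha(t).
\]

(c) Fix such a $d$, and a polynomial $G$ that has at least $c_1t\,\alpha(t)$ nondegenerate positive solutions on $X^d+Y=1$. Let $r\geq1$ be the largest integer with $\binom{r+2}{2}\leq s$. Then $s<\binom{r+3}2\leq9r^2$. Put
\[
F=\prod_{l=1}^r\big(X^d+Y-1-\theta_l\big),
\]
where $\theta_1,\dots,\theta_r$ are distinct small numbers. As a polynomial of degree $r$ in $X^d$ and $Y$, it has at most $\binom{r+2}2\leq s$ monomials. By the implicit function theorem, each of the given solutions persists as a nondegenerate positive solution on each curve $X^d+Y=1+\theta_l$. These curves are disjoint, so the new solutions are distinct and are nondegenerate for $F=G=0$. Hence
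\[
N(s,t)\geq r\,c_1\,t\,\alpha(t)\geq c\sqrt s\;t\,\alpha(t).
\]

(d) Fix any $n\geq2$ and a configuration from Proposition \ref{P43}, with bounds $(Q,H,\delta)$. Place $r$ horizontal translates of it, together with their points $u_k$, over intervals separated by gaps longer than $\delta$. The union is a configuration with $rn$ segments and $r(m+1)$ points, and it has the same bounds $(Q,H,\delta)$. So for every $d>Q+H/\delta$ and every $r$, Proposition \ref{P44} gives $N_d(2rn)\geq rm/2$. Since $N_d(t)$ is nondecreasing in $t$,
\[
\liminf_{t\to\infty}\frac{N_d(t)}t\geq\frac m{4n}\geq\frac{c_0}4\,\alpha(n)\qquad\text{for all }d>Q+H/\delta.
\]
As $n$ is arbitrary, (d) follows.

The final assertion of the theorem follows from (b), because $\alpha$ is unbounded.
\end{proof}

\section{Zeros of $M(x)$ on other curves}\label{sec:curve}

\begin{proof}[Proof of Theorem \ref{th:curve}]
If $U\equiv1$, every monomial restricts on $\Gamma$ to a constant multiple of a real power of $\tau$. The first assertion is then Descartes' rule for real exponents.

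Otherwise $U(\tau)=1+\lambda\tau^k+O(\tau^{k+1})$ with $\lambda\neq0$ and $k\geq1$. Put
\[
x=\Big(\frac XA\Big)^{k/p},\qquad
\psi=\left(\frac YB\Big(\frac XA\Big)^{-q/p}\right)^{-\operatorname{sgn}\lambda}.
\]
Both are positive multiples of monomials with rational exponents. By \eqref{Gamma}, on $\Gamma$ we have
\[
x=\tau^k,\qquad-\ln\psi=(\operatorname{sgn}\lambda)\ln U(\tau)=|\lambda|\,x\,(1+o(1)),\qquad\tau\to0^+.
\]
Thus $x$ is a parameter on $\Gamma$, and $\psi$ is an admissible function of $x$ on some interval $(0,x_*)$. With $n=[t/2]$, the function \eqref{Me} is the restriction to $\Gamma$ of a sum of $2n\leq t$ monomials with rational exponents. By Propositions \ref{P43} and \ref{P44} and inequality \eqref{c1}, it can be chosen with at least $c_1t\,\alpha(t)$ sign changes.
\end{proof}

\section{Zeros of $M(x)$ in the case of two classes}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{th:two}]
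If only one coset occurs, we divide by one of the products $x^{a_i}(1-x)^{b_i}$ and apply Lemma \ref{le:Av}. This suffices, since $2t-2\leq t^2+2t-5$ for $t\geq2$. If two cosets occur, a similar division gives
\[
M=M_0+x^\theta(1-x)^\vartheta M_1,\qquad(\theta,\vartheta)\notin\mathbb Z^2.
\]
Here $M_0$ and $M_1$ have the form \eqref{M} with integer exponents, and they have $t_0$ and $t_1$ terms, where $t_0+t_1=t$ and $t_0\leq t_1$. If one of them vanishes identically, Lemma \ref{le:Av} applies again.

Otherwise we eliminate the first class by dividing and differentiating:
\[
\Big(\frac M{M_0}\Big)'=\frac{x^\theta(1-x)^\vartheta\,W}{M_0^2},\qquad
W=M_0M_1'-M_0'M_1+\Big(\frac\theta x-\frac\vartheta{1-x}\Big)M_0M_1.
\]
We have $W\not\equiv0$, because $M_1/M_0$ is a nonzero rational function and $x^\theta(1-x)^\vartheta$ is not rational. A term $x^a(1-x)^b$ of $M_0$ and a term $x^{a'}(1-x)^{b'}$ of $M_1$ contribute to $W$ a multiple of
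\[
x^{a+a'}(1-x)^{b+b'}\Big(\frac{a'-a+\theta}x-\frac{b'-b+\vartheta}{1-x}\Big).
\]
So $W$ is a sum of at most $2t_0t_1$ terms with integer exponents. By Lemma \ref{le:Av}, $W$ has at most $4t_0t_1-2$ zeros, and $M_0$ has $z\leq2t_0-2$ distinct zeros.

Apply Rolle's theorem to $M/M_0$ on each of the $z+1$ intervals where $M_0\neq0$, and add the $z$ zeros of $M_0$. The number of distinct zeros of $M$ is at most
\[
z+(z+1)+(4t_0t_1-2)\leq4t_0+4t_0t_1-5\leq t^2+2t-5.\qedhere
\]
\end{proof}

\section*{Appendix}

\noindent{\bf A.1\ Proof of Lemma \ref{le:window}.}
Let $x=\varepsilon^u$, which lies in $(0,x_*)$ for small $\varepsilon$. For $\gamma>0$ put $b=\lceil\varepsilon^{-\gamma}\rceil$, so that $\varepsilon^{-\gamma}\leq b\leq2\varepsilon^{-\gamma}$. By \eqref{adm},
\[
0<\psi(x)^b\leq\exp\big(-\varepsilon^{u-\gamma}/\kappa\big),\qquad
0\leq1-\psi(x)^b\leq\kappa\,bx\leq2\kappa\,\varepsilon^{u-\gamma}.
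\]
Thus $\psi(x)^b=O(\varepsilon^K)$ for every $K$ if $u<\gamma$, and $\psi(x)^b=1+O(\varepsilon^{u-\gamma})$ if $u>\gamma$. Taking $\gamma=\beta$ and $\gamma=\beta'$ and subtracting gives the three estimates. In the last one we use $\varepsilon^{u-\beta}\leq\varepsilon^{u-\beta'}$. \qed

\medskip
\noindent{\bf A.2\ Proof of Lemma \ref{le:Av}.}
We follow \cite{Av}. Substitute $x=z/(1+z)$ with $z>0$, and multiply by suitable powers of $z$ and $1+z$. After renumbering, $M$ becomes the polynomial $\sum_ic_iz^{k_i}(1+z)^{l_i}$ with $l_1\geq\cdots\geq l_t=0$. This polynomial equals $g_t$, where
\[
g_1=c_1z^{k_1},\qquad g_{i+1}=(1+z)^{l_i-l_{i+1}}g_i+c_{i+1}z^{k_{i+1}}.
\]
Multiplication by $1+z$ does not increase the number of sign variations in the sequence of coefficients. Adding one monomial increases it by at most two. Hence $g_t$ has at most $2t-2$ sign variations, and Descartes' rule applies. \qed

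\medskip
\noindent{\bf A.3\ An example for Proposition \ref{P3}.}
Starting from $1-4x^{1/2}(1-x)$, one may take $b=1000$, $\delta=10^{-3}$ and $\eta=10^{-5}$. The resulting function is
\[
1-4x^{1/2}(1-x)-0.999\,x^{-0.00001}(1-x)^{1000}.
\]
Its signs at $x=10^{-100},\,10^{-10},\,10^{-6},\,10^{-2},\,0.25,\,0.99$ are $-,+,-,+,-,+$. It therefore has five zeros, the maximum allowed by \cite{LRW}.

\end{document}
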